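\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\one{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\cok{\mathbf{Cok}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\CF{\mathcal{F}}
\newcommand\CH{\mathcal{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
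\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp universality for cokernels of arbitrarily long random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_1,M_2,\ldots$ be independent $n\times n$ matrices over $\Z/a\Z$ with independent $\al$-balanced entries, where $\al\le\al_0(a)$. We show that the entire infinite sequence $\cok(M_1),\cok(M_1M_2),\ldots$, together with the maps between its terms, is within total variation distance $O(n^{3/2}e^{-\al n})$ of the corresponding sequence for uniform matrices. More generally, for a set of times meeting $\kappa$ dyadic scales the distance is $O(ne^{-\al n}\sqrt{\min(\kappa,n)})$, and we prove a matching lower bound for sparse matrices. Consequently a single product is universal, uniformly in its number of factors, exactly when $\al n-\log n\to\infty$, while the whole sequence is universal exactly when $\al n-\frac32\log n\to\infty$. The proofs show that the sequence is close to a deterministic time change of the uniform model.
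\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Friedman and Washington \cite{FW} proved that the cokernel of a large Haar matrix over $\Z_p$ follows the Cohen--Lenstra distribution, and Wood \cite{W} proved that the same limit arises for all independent entries which do not concentrate modulo $p$. Nguyen and Van Peski \cite{NVP1} extended this to products of a fixed number $k$ of independent integer matrices $M_1,\ldots,M_k$ with such entries. Let $P$ be a finite set of primes, and write $G[P]=G\otimes\prod_{p\in P}\Z_p$. Their main theorem states that, for finite abelian groups $B_1,\ldots,B_k$ whose orders involve only primes in $P$,
\begin{equation}\label{eq:NVP}
\lim_{n\to\infty}\P\big(\cok(M_1\cdots M_j)[P]\simeq B_j,\ 1\le j\le k\big)=\prod_{p\in P}(p^{-1};p^{-1})_\infty^k\prod_{j=1}^k\frac{\#\Sur(B_j,B_{j-1})}{\#\Aut(B_j)},
\end{equation}
where $B_0=0$ and $(q;q)_\infty=\prod_{i\ge1}(1-q^i)$.

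A fixed number of factors shows only the beginning of a long evolution. For uniform matrices over $\F_p$, the corank of a product of $k$ factors is about $\log_pk$, and it keeps growing until the product vanishes at a time of order $p^n$. Universality has been extended to $k\le e^{(\log n)^{1-\eta}}$ in \cite{NVP2}, to $\log k=o(n)$ by M\'esz\'aros \cite{Me}, and to $k\le e^{cn}$ by Lvov \cite{Lv2}. None of these ranges reaches $p^n$. In a different direction, the sparsity threshold for a single matrix is now known to be $\log n/n$ \cite{Lee,JLY,Sh2,Roots}. This leaves two questions.
\begin{enumerate}
\item[(Q1)] Does universality hold for all $k$, and jointly for all $k$ at once?
\item[(Q2)] How sparse may the factors be, and does the answer depend on the number of factors?
\end{enumerate}

\subsection{Main results}

Fix an integer $a\ge2$ and let $R=\Z/a\Z$.

\begin{definition}
For $\al\in(0,1/2]$, an $R$-valued random variable $\xi$ is \emph{$\al$-balanced} if $\P(\xi\equiv r \bmod p)\le1-\al$ for all primes $p\mid a$ and all $r$. A random vector or matrix is $\al$-balanced if its entries are independent and $\al$-balanced. The entries need not have the same law.
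\end{definition}

Let $M_1,M_2,\ldots\in\Mat_n(R)$ be independent and $\al$-balanced, let $U_1,U_2,\ldots\in\Mat_n(R)$ be independent and uniform, and put
\[
L_j=M_1\cdots M_jR^n,\qquad L_j^u=U_1\cdots U_jR^n,\qquad \eps=ne^{-\al n}.
\]
The chain $R^n=L_0\supseteq L_1\supseteq\cdots$ determines the cokernels $\cok(M_1\cdots M_j)=R^n/L_j$ and the surjections between them. We compare the submodules themselves. For a nonempty set $S\subseteq\Z_{\ge1}$ of times, let $\kappa(S)\le\infty$ be the number of intervals $[2^r,2^{r+1})$, $r\in\Z_{\ge0}$, which meet $S$.

\begin{theorem}\label{thm:main}
There are $\al_0,C>0$, depending only on $a$, such that for all $n$, all $\al\le\al_0$ and all nonempty $S\subseteq\Z_{\ge1}$,
\[
\dtv\big((L_j)_{j\in S},(L^u_j)_{j\in S}\big)\le C\,ne^{-\al n}\sqrt{\min(\kappa(S),n)}.
\]
\end{theorem}

An $\al$-balanced matrix with $\al>\al_0$ is also $\al_0$-balanced. So for any fixed nondegenerate entry distribution, the whole infinite sequence is exponentially close to the uniform model. This answers (Q1). The next result shows that the bound has the right order in the sparse regime, already for coranks of iid matrices.

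\begin{theorem}\label{thm:lower}
For each prime $p$ there are $c,\eps_1>0$ with the following property. Suppose that $\al\le n^{-1/2}$ and $\eps\le\eps_1$, and that the entries of all $M_j\in\Mat_n(\F_p)$ are iid, equal to $0$ with probability $1-\al$ and to a uniformly random sign otherwise. Then for every nonempty $S\subseteq[1,p^{n/2}]$,
\[
\dtv\big((\corank(M_1\cdots M_j))_{j\in S},(\corank(U_1\cdots U_j))_{j\in S}\big)\ge c\min\big(1,\,ne^{-\al n}\sqrt{\kappa(S)}\big).
\]
\end{theorem}

Together these answer (Q2). Given $\al_n$ and sets $S_n$, we say that \emph{universality holds on $S_n$} if the distance in Theorem \ref{thm:main} tends to $0$ for every choice of $\al_n$-balanced matrices.

\begin{corollary}\label{cor:threshold}
\begin{enumerate}[(i)]
\item If $n\al_n-\log n\to\infty$, universality holds on $\{k_n\}$ for every sequence $k_n$. Otherwise it fails on $\{k_n\}$ for every sequence $k_n\le2^{n/2}$.
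\item Universality holds on $\{1,\ldots,k_n\}$ if and only if
\[
n\al_n-\log n-\tfrac12\log\min(\log(2k_n),n)\to\infty.
\]
\item Universality holds on $\Z_{\ge1}$ if and only if $n\al_n-\frac32\log n\to\infty$.
\end{enumerate}
\end{corollary}

The square root is explained by a structural result. The sequence $(L_j^u)$ is a Markov chain. Its kernel $Q(L,\cdot)$ is the law of the submodule generated by $n$ independent uniform elements of $L$. It factors as $Q=\bigotimes_{p\mid a}Q_p$, where $Q_p$ acts on the $p$-part of $L$. For $\theta=(\theta_p)_{p\mid a}$ define
\[
Q^\theta=\bigotimes_{p\mid a}\big(I+\theta_p(Q_p-I)\big).
\]
This is the uniform chain with its $p$-part run at speed $\theta_p$.

\begin{theorem}\label{thm:timechange}
Under the hypotheses of Theorem \ref{thm:main} there are deterministic $\theta_j=(\theta_{j,p})_{p\mid a}$, $j\ge1$, with $|\theta_{j,p}-1|\le C\eps$, such that each $Q^{\theta_j}$ is a Markov kernel and $(L_j)_{j\ge0}$ is within total variation distance $C\eps$ of the Markov chain which starts at $R^n$ and uses $Q^{\theta_j}$ at step $j$.
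\end{theorem}

The chain makes about one jump per dyadic scale of time. Observing $\kappa$ scales therefore reveals a relative error $\eps$ in its speed when $\eps\sqrt\kappa$ is of order one.

Theorem \ref{thm:main} transfers limit theorems from the uniform model, and we record three examples. In (ii), $\mathcal L_{d,p^{-1},\chi}$ is the $\Z^d$-valued random variable introduced by Van Peski \cite{VP2}.

\begin{corollary}\label{cor:limits}
Let $M_1,M_2,\ldots\in\Mat_n(\Z)$ be independent and $\al_n$-balanced modulo each prime of a finite set $P$. Suppose that $n\al_n-\log n\to\infty$, and let $p\in P$.
\begin{enumerate}[(i)]
\item For fixed $k$, \eqref{eq:NVP} holds. Moreover the flag $\cok(M_1\cdots M_k)[P]\twoheadrightarrow\cdots\twoheadrightarrow\cok(M_1)[P]$ is isomorphic to a given flag $\mathbf G$ of finite abelian $P$-groups with limiting probability $\prod_{p\in P}(p^{-1};p^{-1})_\infty^k/\#\Aut(\mathbf G)$.
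\item Let $k=k_n\to\infty$ with $n-\log_pk\to\infty$. Put $G=\cok(M_1\cdots M_k)$ and $\chi_n=p^{\{\log_pk\}}/(p-1)$. For each fixed $d$,
\[
\sup_{x\in\Z^d}\Big|\P\Big(\big(\dim_{\F_p}p^{i-1}G/p^iG-\lfloor\log_pk\rfloor\big)_{i\le d}=x\Big)-\P(\mathcal L_{d,p^{-1},\chi_n}=x)\Big|\to0 .
\]
\item Let $\tau_n$ be the least $k$ with $M_1\cdots M_k\equiv0\pmod p$. Then $\tau_n/p^n$ converges in distribution to $\sum_{m\ge1}\frac{p-1}{p^m-1}E_m$, where the $E_m$ are iid exponential variables of mean one.
\end{enumerate}
\end{corollary}

\subsection{Comparison with earlier work}

The limit in \eqref{eq:NVP} was first found for Haar matrices in \cite{VP1}. Its refinement to flags was conjectured in \cite{NVP1}, proved for Haar matrices by Huang \cite{Hu}, and proved for fixed $\al$ by Huang, Nguyen and Van Peski \cite{HNVP}. For fixed $\al$, the fluctuations in Corollary \ref{cor:limits}(ii) were shown to be universal in \cite{NVP2,Me}, in the ranges of $k$ quoted above. The corollary gives the full range known for Haar matrices. For one matrix, the threshold $\log n/n$ is due to Lee \cite{Lee} over $\F_p$ and to Jung, Lee and Yu \cite{JLY} over $\Z_p$. The additive form $n\al_n-\log n\to\infty$ is due to Shen \cite{Sh2} over $\F_p$; see \cite{Roots} for $\Z_p$.

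The closest result is that of Lvov \cite{Lv2}. Let $a$ be a power of $p$, let the entries be iid with a fixed law $\xi$, and let $\beta$ be the $\ell^2$ norm of the law of $\xi$ modulo $p$. Lvov bounds the distance on $\{1,\ldots,k\}$ by $O(k\beta_1^n)$ for any $\beta_1>\beta$. As $\beta\ge p^{-1/2}$, this is effective only for $k$ below $p^{n/2}$. Our argument gives the same bound without the factor $k$; see Remark \ref{rmk:dense}. Lvov also treats determinants, rectangular matrices and other finite local rings, which we do not.

Reduction modulo a fixed $a$ cannot be dropped from a statement about all $k$. For the sign matrices of Theorem \ref{thm:lower}, viewed over $\Z_p$, one of the first $k$ factors has a zero column with high probability once $kn(1-\al)^n\to\infty$. The cokernel is then infinite, which has probability zero for Haar matrices. We do not determine the range of $k$ in which the untruncated $p$-adic cokernel is universal.

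\subsection{Methods}

We use no moment problem. The only input about the entries is Proposition \ref{prop:excess}, a version of Wood's surjection estimate with the sharp error $\eps$. Its proof uses the codes and depth of \cite{W}. The idea of maximizing over the target vector appears in \cite{NVP2,Me}. We then replace the columns of one factor by uniform columns one at a time, following Lvov \cite{Lv1}; see also \cite{Sh1}.

Summing the resulting error over the factors would lose a factor $k$, and two further steps avoid this. First, the error at step $j$ is a sum over the rows in the row module of $M_1\cdots M_{j-1}$. We show that this module rarely contains any given vector, so that the error is proportional to the jump probability of the chain. Second, we show that the law of a row, conditional on the history of the chain, quickly forgets that history. The leading error is therefore a deterministic change of speed, and the remaining errors sum to $O(\eps)$.

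\subsection{Plan of paper}

Section \ref{sec:support} proves the estimate on the entries, and Section \ref{sec:onestep} compares a single step with the uniform chain. Theorems \ref{thm:timechange}, \ref{thm:main} and \ref{thm:lower} are proved in Sections \ref{sec:timechange}, \ref{sec:main} and \ref{sec:lower} respectively. The corollaries are deduced in Section \ref{sec:cors}.

\section{Supporting lemmas}\label{sec:support}

Throughout, $C$ and $c$ are positive constants which depend only on $a$ and may change from line to line. We take $\al_0\le1/22$ small in terms of $a$. Theorems \ref{thm:main} and \ref{thm:timechange} are trivial unless $\eps$ is small in terms of $a$, so we assume that it is. This forces $n$ to be large and $\al n\ge\log n$.

For a finite abelian group $G$, let $\ell(G)$ be the number of prime factors of $|G|$, with multiplicity. Let $\CF$ be the set of $2\times n$ matrices over $R$. For $f\in\CF$ with columns $f_1,\ldots,f_n$, let $H_f\le R^2$ be the group they generate, and put $\ell(f)=\ell(H_f)$. The module generated by the two rows of $f$ is dual to $H_f$, so it has the same order. We identify a row vector $v$ with the matrix whose rows are $v$ and $0$.

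\begin{definition}
Let $M$ be $\al$-balanced with columns $X_1,\ldots,X_n$. For $f\in\CF$ put $\rho_l(f)=\max_y\P(fX_l=y)$. The \emph{excess} of $f$ is
\[
D_M(f)=\prod_{l=1}^n\rho_l(f)-|H_f|^{-n}\ge0.
\]
\end{definition}

For every $y\in H_f^n$ we have
\begin{equation}\label{eq:pointwise}
-|H_f|\,D_M(f)\le\P(fM=y)-|H_f|^{-n}\le D_M(f).
\end{equation}
The upper bound is clear. For the lower bound write $h=|H_f|$ and $h\rho_l(f)=1+x_l$. Then $h\P(fX_l=y_l)\ge1-hx_l$, and so $h^n\P(fM=y)\ge1-h\sum_lx_l\ge1-h(\prod_l(1+x_l)-1)$.

\begin{proposition}\label{prop:excess}
If $M$ is $\al$-balanced, then $\sum_{f\in\CF}D_M(f)\le C\eps$.
\end{proposition}

Until the end of the section, $(\xi_1,\ldots,\xi_n)$ is an $\al$-balanced vector. For a family $g=(g_i)_{i\in I}$ in an $R$-module, with $I\subseteq[n]$, we write $\rho(g)=\max_y\P(\sum_{i\in I}\xi_ig_i=y)$.

We use the following standard fact. A law on a finite set with all atoms at most $1-\al$ is a mixture of laws $(1-\al)\delta_x+\al\delta_y$ with $x\ne y$, since these are the extreme points. In particular, two independent samples from such a law agree with probability at most $1-2\al(1-\al)$.

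\subsection{Codes}

For an $a$-th root of unity $z$, let $\gamma_i(z)=|\E z^{\xi_i}|$.

\begin{lemma}\label{lem:fourier}
If $z\neq1$, then $\gamma_i(z)\le e^{-c\al}$. If $z$ is uniform in a nontrivial group of $a$-th roots of unity, then $\E\gamma_i(z)\le e^{-\al}$.
\end{lemma}

\begin{proof}
Put $b=\al(1-\al)$, and let $\xi_i'$ be an independent copy of $\xi_i$. For $z\neq1$,
\[
1-\gamma_i(z)^2=\E(1-\operatorname{Re}z^{\xi_i-\xi_i'})\ge2b(1-\cos(2\pi/a)),
\]
which is the first claim. Now let $z$ be uniform in the group of order $m>1$, and put $y=1-\gamma_i(z)^2$. Then $\E y=\P(\xi_i\not\equiv\xi_i'\bmod m)\ge2b$. Since $y=0$ when $z=1$, Cauchy--Schwarz gives $\E y^2\ge(1+1/a)(\E y)^2$. Using $\sqrt{1-y}\le1-y/2-y^2/8$, we get
\[
\E\gamma_i(z)\le1-b-\Big(1+\frac1a\Big)\frac{b^2}2=1-\al+\frac{\al^2}2-\frac{\al^2}{2a}+O(\al^3)\le e^{-\al}
\]
if $\al_0$ is small enough.
\end{proof}

Fix $\delta=\delta(a)>0$ so small that, for all $n$,
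\begin{equation}\label{eq:delta}
\sum_{s\le\delta\ell(R^2)n}\binom nsa^{2s}\le e^{n/44}.
\end{equation}

\begin{definition}
Let $G\le R^2$ and $I\subseteq[n]$. We call $g\in G^I$ a \emph{code} if, for every proper subgroup $G'<G$, more than $\delta n$ of the $g_i$ lie outside $G'$. Put
\[
\mathcal E(G,I)=|G|^{-|I|}\sum_{g\in G^I\text{ code}}\big(|G|\rho(g)\big)^n.
\]
\end{definition}

\begin{lemma}\label{lem:codes}
We always have $\mathcal E(G,I)\le e^{n/44}$. If $n-|I|\le1/(4\al)$, then $\mathcal E(G,I)\le1+C\eps$.
\end{lemma}

\begin{proof}
By Fourier inversion, $|G|\rho(g)\le1+T(g)$, where
\[
T(g)=\sum_{\chi\ne1}\prod_{i\in I}\gamma_i(\chi(g_i))
\]
and $\chi$ runs over the characters of $G$. For a code, Lemma \ref{lem:fourier} gives $T(g)\le a^2e^{-c_0\al n}\le a^2n^{-c_0}$ for some $c_0=c_0(a)>0$. Hence
\begin{equation}\label{eq:crude}
(|G|\rho(g))^n\le e^{nT(g)}\le\exp(a^2n^{1-c_0}),
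\end{equation}
which proves the first claim.

Now suppose $n-|I|\le1/(4\al)$, and let $g$ be uniform in $G^I$. By Lemma \ref{lem:fourier}, $\E T\le a^2e^{-\al|I|}\le2a^2e^{-\al n}$. On the event $nT\le e^2a^2$ we have $e^{nT}\le1+CnT$, so this event contributes at most $1+C\eps$ to $\mathcal E(G,I)$. If $c_0\al n\ge\log n$, the event contains every code and we are done.

Suppose instead that $c_0\al n<\log n$, so that $\eps\ge n^{1-1/c_0}$. For fixed $\chi\ne1$, the variables $y_i=\min(1-\gamma_i(\chi(g_i)),a\al)$ are independent and lie in $[0,a\al]$. We have $\E y_i\ge\al-\al^2$. This follows from Lemma \ref{lem:fourier} if the truncation never takes effect. Otherwise $y_i=a\al$ with probability at least $1/a$. Thus $\sum_{i\in I}\E y_i\ge\al n-1$, and Hoeffding's inequality gives
\[
\P\Big(\sum_{i\in I}y_i<\al n-2\Big)\le\exp\Big(-\frac{2}{a^2\al^2n}\Big)\le\exp(-cn/\log^2n).
\]
If this event occurs for no $\chi$, then $nT\le a^2ne^{2-\al n}\le e^2a^2$. By \eqref{eq:crude}, the remaining codes contribute at most $a^2\exp(a^2n^{1-c_0}-cn/\log^2n)\le\eps$.
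\end{proof}

\subsection{Non-codes}

Let $s_0=\lfloor1/(4\al)\rfloor$. Define $r_s=\exp(-s\al(1-(s-1)\al))$ for $1\le s\le s_0$, and $r_s=e^{-1/11}$ for $s>s_0$.

\begin{lemma}\label{lem:sparse}
If $g$ consists of $s\ge1$ nonzero elements of a finite $R$-module, then $\rho(g)\le r_s$.
\end{lemma}

\begin{proof}
Let $s\le s_0$. Each $\xi_ig_i$ has all atoms at most $1-\al$. By convexity we may assume that $\xi_ig_i=x_i+\eta_id_i$, where $x_i$ and $d_i\ne0$ are fixed and the $\eta_i$ are independent Bernoulli$(\al)$ variables. The sum differs from $\sum_ix_i$ when exactly one $\eta_i$ is nonzero, so it equals $\sum_i x_i$ with probability at most $1-s\al(1-\al)^{s-1}$. Any other value has probability at most $s\al\le1/4$. This gives $\rho(g)\le r_s$. For $s>s_0$, condition on all but $s_0$ summands and use $1/8\le s_0\al\le1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excess}]
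Fix $0\ne H\le R^2$. The proportion of $f\in H^n$ which do not generate $H$ is at most $C2^{-n}\le C\eps$. Also $\prod_l\rho_l(f)\le\frac1n\sum_l\rho_l(f)^n$. So it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{f:\,H_f=H}\rho(f)^n\le1+C\eps .
\end{equation}

Given $f$, choose a minimal subgroup $G\le H$ for which $\sigma=\{i:f_i\notin G\}$ has size at most $\delta\ell(H/G)n$. By minimality, $f|_{\sigma^c}$ is a code in $G^{\sigma^c}$. The $f$ with $G=H$ contribute at most $\mathcal E(H,[n])\le1+C\eps$ to \eqref{eq:goal}.

If $G\ne H$, then $s=|\sigma|\ge1$, because $f$ generates $H$. For $\sum_i\xi_if_i$ to equal $y$, the partial sum over $\sigma$ must lie in $y+G$. Lemma \ref{lem:sparse}, applied in $H/G$, therefore gives $\rho(f)\le r_s\,\rho(f|_{\sigma^c})$. The sum of $\rho(g)^n$ over codes $g\in G^{\sigma^c}$ is at most $\mathcal E(G,\sigma^c)$. By Lemma \ref{lem:codes} and \eqref{eq:delta}, these $f$ contribute at most
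\begin{equation}\label{eq:noncodes}
C\sum_{s=1}^{s_0}\binom nsa^{2s}r_s^n+Ce^{n/44}e^{-n/11}e^{n/44}.
\end{equation}
The last term is $Ce^{-n/22}\le C\eps$, and the term $s=1$ is $O(\eps)$. For $2\le s\le s_0$,
\[
\binom nsa^{2s}r_s^n\le\big(ea^2s^{-1}n^{s\al}\eps^{1-s\al}\big)^s.
\]
We claim that $s^{-1}n^{s\al}\le C\eps^{-1/4}$ for $1\le s\le1/(4\al)$. If $\al\le n^{-1/4}$, the left side is log-convex in $s$ and bounded at both endpoints. If $\al>n^{-1/4}$, it is at most $n^{1/4}$, while $\eps\le C/n$. Thus the $s$-th term is at most $(C\eps^{1/2})^s$, and the terms with $s\ge2$ sum to $O(\eps)$.
\end{proof}

\begin{remark}\label{rmk:dense}
Suppose the entries are copies of a fixed $\xi$, and that $\beta=\max_{p\mid a}\|\text{law of }\xi\bmod p\|_2<\beta_1<1$. Then Proposition \ref{prop:excess} holds with $\beta_1^n$ in place of $\eps$, and with constants depending also on $\xi$ and $\beta_1$. Indeed, on codes $T$ is exponentially small, so $\mathcal E(G,I)\le C$. Cauchy--Schwarz gives $\E\gamma_i(z)\le\beta$, so $\mathcal E(H,[n])\le1+O(n\beta^n)$. For non-codes, use $\beta$ in place of $r_s$, and choose $\delta$ so that the sum in \eqref{eq:delta} is at most $(\beta_1/\beta)^n$. The proportion of non-generating $f$ is $O(\max_{p\mid a}p^{-n})=O(\beta^n)$.

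Sections \ref{sec:onestep}--\ref{sec:main} use the law of the entries only through Proposition \ref{prop:excess}. Hence, for every $\beta_1>\beta$, the whole sequence $(L_j)_{j\ge1}$ is within $O(\beta_1^n)$ of $(L_j^u)_{j\ge1}$.
\end{remark}

\section{Comparing one step with the uniform chain}\label{sec:onestep}

For a submodule $L\le R^n$ write $L^*=\Hom(L,R)$, which is the dual group of $L$. If $L=FR^n$ for a matrix $F$, let $W$ be the row module of $F$, and let $W^2\subseteq\CF$ be the set of matrices with both rows in $W$. Every homomorphism $L\to R$ extends to $R^n$. Hence $\phi\mapsto\phi F$ identifies $L^*$ with $W$, and $\Hom(L,R^2)$ with $W^2$, in such a way that $\im\phi=H_{\phi F}$. The letter $K$ will denote a maximal submodule of $L$, and $\|\cdot\|$ is the $\ell^1$ norm of a signed measure.

\subsection{The uniform chain}

Let $L[m]$ denote the $m$-torsion of $L$, and define
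\[
\la(L)=\sum_{p\mid a}p^{-n}\big(|L[p]|-1\big),\qquad
\Phi(L)=\sum_{p\mid a}p^{-n}\sum_{i\ge1}\big(|(p^{i-1}L)[p]|-1\big).
\]
Both functions are increasing in $L$, and $\la\le\Phi\le C\la\le C$.

\begin{lemma}\label{lem:uniform}
For every $L\le R^n$ the following hold.
\begin{enumerate}[(i)]
\item $Q(L,N)\ge c[L:N]^{-n}$ for all $N\le L$, and $c\la(L)\le1-Q(L,L)\le\la(L)$.
\item For $d=1,2$, the sum of $|\im\phi|^{-n}$ over all $\phi\in\Hom(L,R^2)$ with $\ell(\im\phi)\ge d$ is at most $C\la(L)^d$.
\item $\sum_NQ(L,N)\big(\Phi(L)-\Phi(N)\big)\ge c\la(L)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $N$ has at most $n$ generators. So $n$ uniform elements generate it with probability at least $\prod_{p\mid a}(p^{-1};p^{-1})_\infty$, which gives the first claim. The second follows because $L$ has $(|L[p]|-1)/(p-1)$ submodules of index $p$.

(ii) Let $H\le R^2$ be a quotient of $L$. Then $|\Hom(L,H)|$ is at most the product of $|L[p]|$ over the composition factors $\Z/p\Z$ of $H$. For each such $p$ we have $|L[p]|\ge2$, and so $p^{-n}|L[p]|\le2\la(L)$. Thus $|\Sur(L,H)|\,|H|^{-n}\le(2\la(L))^{\ell(H)}$. Now sum over $H$.

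(iii) Assume $L\ne0$, and let $p$ contribute the largest term of $\la(L)$. Put $d_i=\dim(p^{i-1}L)[p]$, and let $t$ be the largest index with $d_t=d_1$. Exactly $p^{d_{t+1}}\le p^{d_1-1}$ homomorphisms $L\to\Z/p\Z$ vanish on $L[p^t]$. Hence at least $p^{d_1-1}$ submodules $K$ of index $p$ do not contain $L[p^t]$. Since $|L[p^t]|=p^{d_1+\cdots+d_t}$, passing to such a $K$ lowers one of $d_1,\ldots,d_t$. So $\Phi(L)-\Phi(K)\ge p^{d_1-1-n}$. By (i), the sum in (iii) is at least $cp^{2(d_1-1-n)}\ge c\la(L)^2$.
\end{proof}

\subsection{Column replacement}

To isolate jumps of length at least two, define a linear map $\Gamma$ on signed measures on the submodules of $L$ by
\[
\Gamma\delta_N=\delta_N-\delta_L-\sum_{K\supseteq N}(\delta_K-\delta_L).
\]
Then $\Gamma\delta_N=0$ if $\ell(L/N)\le1$, and always $\|\Gamma\delta_N\|\le2|L/N|$. If $\nu$ has total mass zero, then
\begin{equation}\label{eq:Gamma}
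\Gamma\nu=\nu-\sum_K\nu(\{N:N\subseteq K\})\,(\delta_K-\delta_L).
\end{equation}
We also need a simple observation. If $A$ is a finite abelian group with $\ell(A)\ge2$ and $0\ne\phi\in A$, then
\begin{equation}\label{eq:pairs}
|A|\le2\,\#\{\phi'\in A:\ell(\langle\phi,\phi'\rangle)\ge2\}.
\end{equation}
Indeed, every $\phi'$ qualifies if $\phi$ has composite order, and otherwise every $\phi'\notin\langle\phi\rangle$ does.

\begin{proposition}\label{prop:onestep}
Fix $F\in\Mat_n(R)$ with image $L$ and row module $W$, and let $M$ be $\al$-balanced. Let $\nu$ be the law of $\im(FM)$ minus $Q(L,\cdot)$, and put
\[
Z^{(d)}=\sum_{f\in W^2,\ \ell(f)\ge d}D_M(f).
\]
Then $\|\nu\|\le CZ^{(1)}$ and $\|\Gamma\nu\|\le CZ^{(2)}$.
\end{proposition}

\begin{proof}
Replace the columns $X_1,\ldots,X_n$ of $M$, in this order, by independent uniform vectors. This gives $\nu=\sum_i\nu_i$, where $\nu_i$ is the difference caused by the $i$-th replacement. At that stage, condition on the other $n-1$ columns, and let $N$ be the span of their images under $F$. Then $\nu_i=\E\nu_{i,N}$, where $\nu_{i,N}$ is supported on submodules containing $N$.

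The image of the whole product depends only on $N$ and on the class in $L/N$ of $F$ times the $i$-th column. Write $e(x)=\exp(2\pi\sqrt{-1}\,x/a)$ for $x\in R$. By Cauchy--Schwarz and Parseval on $L/N$,
\[
\|\nu_{i,N}\|\le\sum_{0\ne\phi\in(L/N)^*}|\E e(\phi FX_i)|.
\]
Next, $\Gamma\nu_{i,N}=0$ unless $\ell(L/N)\ge2$. In that case $\|\Gamma\nu_{i,N}\|\le2|L/N|\,\|\nu_{i,N}\|$, and \eqref{eq:pairs} gives
\[
\|\Gamma\nu_{i,N}\|\le4\sum_{\substack{\phi,\phi'\in(L/N)^*,\ \phi\ne0\\ \ell(\langle\phi,\phi'\rangle)\ge2}}|\E e(\phi FX_i)|.
\]

Let $f\in W^2$ have rows $\phi F$ and $\phi'F$, where $\phi'=0$ for the first bound, and put $h=|H_f|$. The probability that both $\phi$ and $\phi'$ vanish on $N$ is at most $h^{-(i-1)}\prod_{l>i}\rho_l(f)$. Since $\phi\neq0$, the map $y\mapsto e(y_1)$ is a nontrivial character of $H_f$, and so
\[
|\E e(\phi FX_i)|\le\sum_{y\in H_f}\big|\P(fX_i=y)-h^{-1}\big|\le2h\big(\rho_i(f)-h^{-1}\big).
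\]
Both claims now follow by taking expectations and using the telescoping identity
\[
\sum_{i=1}^nh^{-(i-1)}\big(\rho_i(f)-h^{-1}\big)\prod_{l>i}\rho_l(f)=D_M(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Qtheta}
Suppose $|\theta_p-1|\le\eta$ for all $p\mid a$, where $\eta$ is small in terms of $a$. Then $Q^\theta$ is a Markov kernel, and
\[
\Big\|Q^\theta(L,\cdot)-Q(L,\cdot)-\sum_{p\mid a}(\theta_p-1)p^{-n}\sum_{[L:K]=p}(\delta_K-\delta_L)\Big\|\le C\eta\la(L)^2.
\]
\end{lemma}

\begin{proof}
The diagonal entries of $Q_p$ are at least $c$. Hence $|Q^\theta(L,N)-Q(L,N)|\le C\eta Q(L,N)$ for all $N$, and $Q^\theta$ is a Markov kernel. If $[L:K]=p$, then $Q^\theta(L,\{N:N\subseteq K\})=\theta_pp^{-n}$. By \eqref{eq:Gamma}, the left side is therefore
\[
\big\|\Gamma\big(Q^\theta(L,\cdot)-Q(L,\cdot)\big)\big\|\le C\eta\sum_{\ell(L/N)\ge2}Q(L,N)|L/N|.
\]
By \eqref{eq:pairs}, the last sum is at most twice the expected number of $\phi\in\Hom(L,R^2)$ with $\ell(\im\phi)\ge2$ which vanish on a sample $N$ from $Q(L,\cdot)$. Each $\phi$ does so with probability $|\im\phi|^{-n}$. Now apply Lemma \ref{lem:uniform}(ii).
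\end{proof}

\section{The time change and the proof of Theorem \ref{thm:timechange}}\label{sec:timechange}

Write $F_j=M_1\cdots M_j$, let $W_j$ be its row module, and put $\la_j=\la(L_j)$ and $D_j=D_{M_j}$. The errors in Proposition \ref{prop:onestep} for the step from $j$ to $j+1$ are
\[
Z_j^{(d)}=\sum_{f\in W_j^2,\ \ell(f)\ge d}D_{j+1}(f),\qquad d=1,2.
\]
By \eqref{eq:pointwise} and Lemma \ref{lem:uniform}(ii), for any $2\times n$ matrix $y$,
\begin{equation}\label{eq:hit}
\E\big[\#\{f\in W_j^2:\ell(f)\ge d,\ fM_{j+1}=y\}\ \big|\ F_j\big]\le C\la_j^d+Z_j^{(d)}.
\end{equation}

\subsection{Summability of the second-order errors}

\begin{lemma}\label{lem:summable}
We have $\sum_{j\ge0}\E\la_j^2\le C$ and $\sum_{j\ge0}\E\big[\la_jZ_j^{(1)}+Z_j^{(2)}\big]\le C\eps$.
\end{lemma}

\begin{proof}
Fix $d\in\{1,2\}$ and let
\[
b_j=\max_{f\in\CF,\ \ell(f)\ge d}\E\big[\la_j^{2-d}\one_{f\in W_j^2}\big],
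\]
where $\la_j^0=1$. Proposition \ref{prop:excess} gives $\E[\la_j^{2-d}Z_j^{(d)}]\le C\eps b_j$. If $f\in W_{j+1}^2$, then $f=f'M_{j+1}$ for some $f'\in W_j^2$, and $H_{f'}\supseteq H_f$. Since $\la_{j+1}\le\la_j$, \eqref{eq:hit} gives
\[
b_{j+1}\le C\E\la_j^2+C\eps b_j.
\]
As $b_0\le C$ and $\eps$ is small, for every $k$ we obtain
\begin{equation}\label{eq:boot}
\sum_{j\le k}\E\big[\la_j^{2-d}Z_j^{(d)}\big]\le C\eps\Big(1+\sum_{j\le k}\E\la_j^2\Big).
\end{equation}
On the other hand, $0\le\Phi(L_j)-\Phi(N)\le C\la_j$ for all $N\le L_j$. So Lemma \ref{lem:uniform}(iii) and Proposition \ref{prop:onestep} yield
\[
\E[\Phi(L_j)-\Phi(L_{j+1})\mid F_j]\ge c\la_j^2-C\la_jZ_j^{(1)}.
\]
Summing over $j\le k$ and using \eqref{eq:boot} with $d=1$, we get $c\sum_{j\le k}\E\la_j^2\le C+C\eps\sum_{j\le k}\E\la_j^2$. This proves the first claim, and \eqref{eq:boot} then gives the second.
\end{proof}

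\subsection{The law of a row given the history}

Fix a prime $p\mid a$. Let $V$ be the set of the $p^n-1$ row vectors of order $p$. For $v'\in V$ and $v\in V\cup\{0\}$ put $T_j(v',v)=\P(v'M_j=v)$. By \eqref{eq:pointwise} and Proposition \ref{prop:excess},
\begin{equation}\label{eq:T}
\sum_{v'\in V}|T_j(v',v)-p^{-n}|\le C\eps\qquad\text{for each }v\in V\cup\{0\}.
\end{equation}
Let $\pi_0$ be the uniform law on $V$, and define recursively
\begin{equation}\label{eq:theta}
\theta_{j,p}=p^n(\pi_{j-1}T_j)(0),\qquad\pi_j(v)=\frac{(\pi_{j-1}T_j)(v)}{1-\theta_{j,p}p^{-n}}\quad(v\in V).
\end{equation}
If $\max\pi_{j-1}\le2p^{-n}$, then \eqref{eq:T} shows that $(\pi_{j-1}T_j)(v)=(1+O(\eps))p^{-n}$ for all $v\in V\cup\{0\}$. By induction, each $\pi_j$ is a probability measure on $V$, and
\begin{equation}\label{eq:pi}
\max\pi_j\le2p^{-n},\qquad|\theta_{j,p}-1|\le C\eps .
\end{equation}

Let $\CH_j=(L_0,\ldots,L_j)$. Consider a possible value $h$ of $\CH_j$ with last term $L$, an element $\phi\in L^*$ of order $p$, and $v\in V$. Put
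\[
\mu_j(h,\phi,v)=\P(\CH_j=h,\ \phi F_j=v)-\P(\CH_j=h)\pi_j(v),\qquad
A_{j,p}=\max_{v\in V}\sum_h\sum_\phi|\mu_j(h,\phi,v)|.
\]
When $\CH_j=h$, the vector $\phi F_j$ lies in $V$. Hence $\sum_v\mu_j(h,\phi,v)=0$.

\begin{lemma}\label{lem:forget}
We have $\sum_{j\ge0}A_{j,p}\le C$.
\end{lemma}

\begin{proof}
Clearly $A_{0,p}\le2$. Fix $j$ and $v\in V$. Write $M=M_{j+1}$ and $T=T_{j+1}$, and let $J$ be the event $L_{j+1}\ne L_j$. We first bound the two quantities
\[
x=\E\big[\one_J\,\#\{v'\in W_j:v'M=v\}\big],\qquad y=\E[\one_J\la_j].
\]
On $J$ there is a nonzero $v''\in W_j$ with $v''M=0$. If $v'M=v$, then $M$ maps $\langle v',v''\rangle$ onto $\langle v\rangle\ne0$ with nontrivial kernel. So the matrix $f$ with rows $v',v''$ has $\ell(f)\ge2$, and $fM$ has rows $v,0$. Thus \eqref{eq:hit} gives $x\le\E[C\la_j^2+Z_j^{(2)}]$. Lemma \ref{lem:uniform}(i) and Proposition \ref{prop:onestep} give $y\le\E[\la_j^2+C\la_jZ_j^{(1)}]$.

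We now split the sum $\sum_{h'}\sum_\phi|\mu_{j+1}(h',\phi,v)|$ according to the last step of the history $h'$.

\emph{Histories ending with a jump.} Bound $|\mu_{j+1}|$ by the sum of its two terms. At most one $\phi\in L_{j+1}^*$ satisfies $\phi F_{j+1}=v$, and there are at most $p^n\la_j$ elements $\phi$ of order $p$. By \eqref{eq:pi}, these histories contribute at most $\P(J,\ v\in W_{j+1})+2y\le x+2y$.

\emph{Histories ending without a jump.} Let $h'=(h,L)$, where $L$ is the last term of $h$. Then
\begin{align*}
\mu_{j+1}(h',\phi,v)={}&\big[\P(\CH_j=h,\ \phi F_jM=v)-\P(\CH_j=h)\pi_{j+1}(v)\big]\\
&-\P(\CH_j=h,\ J,\ \phi F_jM=v)+\P(\CH_j=h,\ J)\,\pi_{j+1}(v).
\end{align*}
In absolute value, the two terms on the second line sum over $h$ and $\phi$ to at most $x+2y$. Since $M$ is independent of $(\CH_j,F_j)$ and $\mu_j(h,\phi,\cdot)$ has total mass zero, \eqref{eq:theta} shows that the bracket equals
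\[
\sum_{v'\in V}\mu_j(h,\phi,v')\big(T(v',v)-p^{-n}\big)-\P(\CH_j=h)\,\theta_{j+1,p}\,p^{-n}\pi_{j+1}(v).
\]
By \eqref{eq:T} and \eqref{eq:pi}, its absolute value sums over $h$ and $\phi$ to at most
\[
C\eps A_{j,p}+Cp^{-2n}\E\big[|L_j[p]|-1\big]\le C\eps A_{j,p}+C\E\la_j^2.
\]
Here we used that $\la_j\ge p^{-n}$ whenever $L_j[p]\ne0$.

Altogether,
\[
A_{j+1,p}\le C\eps A_{j,p}+C\E\big[\la_j^2+\la_jZ_j^{(1)}+Z_j^{(2)}\big].
\]
Since $\eps$ is small, Lemma \ref{lem:summable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:timechange}]
Define $\theta_{j,p}$ by \eqref{eq:theta}. Fix a history $h$ of positive probability with last term $L$. Averaging Proposition \ref{prop:onestep} over $F_j$ and using \eqref{eq:Gamma}, we see that $\P(L_{j+1}\in\cdot\mid\CH_j=h)$ is within $C\E[Z_j^{(2)}\mid\CH_j=h]$, in norm, of
\[
Q(L,\cdot)+\sum_K\big(\P(L_{j+1}\subseteq K\mid\CH_j=h)-[L:K]^{-n}\big)(\delta_K-\delta_L).
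\]
If $[L:K]=p$, then $K=\ker\phi$ for some $\phi\in L^*$ of order $p$, and
\[
\P(\CH_j=h,\ L_{j+1}\subseteq K)-\P(\CH_j=h)\,\theta_{j+1,p}\,p^{-n}=\sum_{v\in V}\mu_j(h,\phi,v)\big(T_{j+1}(v,0)-p^{-n}\big).
\]
By \eqref{eq:T}, the absolute value of the right side sums over $h$ and $K$ to at most $C\eps A_{j,p}$. Together with Lemma \ref{lem:Qtheta}, this gives
\[
\E\big\|\P(L_{j+1}\in\cdot\mid\CH_j)-Q^{\theta_{j+1}}(L_j,\cdot)\big\|\le C\E Z_j^{(2)}+C\eps\E\la_j^2+C\eps\sum_{p\mid a}A_{j,p}.
\]
By Lemmas \ref{lem:summable} and \ref{lem:forget}, the sum of the right side over all $j\ge0$ is $O(\eps)$. Now couple the two processes one step at a time, using a maximal coupling for as long as they have agreed. They ever differ with probability $O(\eps)$.
\end{proof}

\section{Detecting the time change and the proof of Theorem \ref{thm:main}}\label{sec:main}

By Theorem \ref{thm:timechange}, it remains to compare the time-changed chain with the uniform one. In both chains the $p$-parts are independent, so we may assume that $a$ is a prime power. Then $Q^\theta=I+\theta\Lambda$, where $\Lambda=Q-I$ and $\theta$ is a scalar. In particular, all these kernels commute. In this section $(L_j)$ denotes a Markov chain with kernels $Q^{\theta_j}$, where $|\theta_j-1|\le C\eps$, and $\la_j=\la(L_j)$.

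\begin{lemma}\label{lem:decay}
From any initial state, $\E\la_j\le C/(j+1)$ for all $j$, and $\sum_{j\ge0}\E\la_j\le Cn$.
\end{lemma}

\begin{proof}
Put $x_j=\E\Phi(L_j)$. Lemma \ref{lem:uniform}(iii) and Jensen's inequality give $x_{j+1}\le x_j-cx_j^2$. Hence $1/x_{j+1}\ge1/x_j+c$, which proves the first bound. For the second, the chain jumps from $L$ with probability at least $c\la(L)$, and it can jump at most $n\log_2a$ times.
\end{proof}

\begin{lemma}\label{lem:KL}
If $L_0=R^n$, then
\[
\dtv\big((L_j)_{j\ge0},(L_j^u)_{j\ge0}\big)^2\le C\sum_{j\ge1}(\theta_j-1)^2\,\E\la_{j-1}.
\]
\end{lemma}

\begin{proof}
Let $q=1-Q(L,L)$. The relative entropy of $Q^\theta(L,\cdot)$ with respect to $Q(L,\cdot)$ is at most their $\chi^2$-divergence. This equals $(\theta-1)^2q/(1-q)$, which is at most $C(\theta-1)^2\la(L)$ by Lemma \ref{lem:uniform}(i). Apply the chain rule for relative entropy and Pinsker's inequality up to a finite time, and let that time tend to infinity.
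\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:decay} and \ref{lem:KL} give the bound $C\eps\sqrt n$ for every $S$. So we may assume that $\kappa=\kappa(S)<n$, and also that $\eps\sqrt\kappa\le1$. Write $S=\{t_1<t_2<\cdots\}$, which is now a finite set, and put $t_0=0$. The law of $(L_j)_{j\in S}$ depends only on the transition kernels across the gaps $(t_{i-1},t_i]$.

Call a gap $(s,t]$ \emph{long} if $s<t/2$. Different long gaps end in different dyadic intervals, so there are at most $\kappa$ of them. In a long gap of length $m=t-s$, we move the time change to the second half. Namely, for $b=1,\ldots,\lfloor m/2\rfloor$ in turn, we replace the pair of speeds $(\theta,\theta')=(\theta_{s+b},\theta_{t+1-b})$ by $(1,\theta+\theta'-1)$. All speeds remain $1+O(\eps)$, and
\[
Q^\theta Q^{\theta'}-Q^1Q^{\theta+\theta'-1}=(\theta-1)(\theta'-1)\Lambda^2 .
\]
By commutativity, one replacement changes the kernel across the gap by $(\theta-1)(\theta'-1)\Pi\Lambda^2$, where $\Pi$ is the product of the other $m-2$ kernels. For every $L$, Lemmas \ref{lem:uniform}(i) and \ref{lem:decay} give
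\[
\|\delta_L\Pi\Lambda^2\|\le2\|\delta_L\Pi\Lambda\|\le4\sum_N\Pi(L,N)\la(N)\le\frac C{m-1}.
\]
So the replacements in one gap change each row of its kernel by $O(\eps^2)$ in norm. All replacements together change the law of $(L_j)_{j\in S}$ by $O(\eps^2\kappa)=O(\eps\sqrt\kappa)$.

After the replacements, $\theta_j\neq1$ for $j\le\max S$ only if $j\in\bigcup_{t\in S}(t/2,t]$. We may set $\theta_j=1$ for $j>\max S$. The union is covered by $2\kappa$ dyadic intervals, so the sum of $1/j$ over it is at most $2\kappa$. By Lemmas \ref{lem:decay} and \ref{lem:KL}, the modified chain is within $C\eps\sqrt\kappa$ of the uniform chain.
\end{proof}

\section{The lower bound and the proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section $a=p$ and the $M_j$ are the sign matrices of Theorem \ref{thm:lower}. Taking $\eps_1$ small makes $n$ large, so that $\al\le\al_0$. We first show that a sparse factor makes the corank grow faster than a uniform one.

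\begin{lemma}\label{lem:faster}
Let $F\in\Mat_n(\F_p)$ have corank $r$, let $M$ be a sign matrix and let $U$ be uniform. Then $\corank(FM)$ stochastically dominates $\corank(FU)$. If $r\le2n/3$, then moreover
\[
\P(\corank(FM)>r)\ge\P(\corank(FU)>r)+c\eps p^{-r}.
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of an entry have the form $1-\al+\al\cos x\ge0$. So a column of $M$ lies in any given subspace at least as often as a uniform vector does. Conditioning on the other columns, we see that replacing one column by a uniform vector stochastically increases the rank of $FM$. This proves the first claim. It also lets us assume, for the second, that all but the first $h=\lfloor n/4\rfloor$ columns of $M$ are uniform.

Put $m=n-r\ge n/3$. Suppose the images under $F$ of the first $h$ columns span a space of dimension $h-t$. Then the product has rank $m$ with conditional probability
\[
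g(t)=\prod_{i=0}^{m-h+t-1}\big(1-p^{i-(n-h)}\big).
\]
The function $g$ is nonincreasing, and
\[
g(0)\ge c,\qquad g(1)=g(0)(1-p^{-r}),\qquad g(t)\ge g(0)\big(1-p^{-r}(p^t-1)\big).
\]
For $M$, a zero column among the first $h$ forces $t\ge1$. This happens with probability at least $c\eps$, because $(1-\al)^n\ge e^{-\al n-1}$. For $U$ we have $\E(p^t-1)=(p^h-1)p^{-m}\le p^{-n/12}$. So the difference of the two probabilities is at least $g(0)p^{-r}(c\eps-p^{-n/12})$. Finally, $\eps\ge ne^{-\sqrt n}$ is much larger than $p^{-n/12}$.
\end{proof}

Write $Y_j$ for the corank after $j$ factors. Let $\P_j$ and $\E_j$ refer to the sequence of factors $M_1,\ldots,M_j,U_{j+1},U_{j+2},\ldots$, so that $\P_0$ is the uniform model.

\begin{lemma}\label{lem:scales}
\begin{enumerate}[(i)]
\item There is $c_1>0$ such that for each $1\le t\le p^{n/2}$ there is an $r\le2n/3$ with $p^r\le Ct$ and $\P_0(Y_{\lfloor t/2\rfloor}=Y_t=r)\ge c_1$.
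\item If $t\ge2s$, then under $\P_0$ the covariance of $\one_{Y_s>r}$ and $\one_{Y_t>r'}$ is $O(s/t)$, uniformly in $r$ and $r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each uniform factor kills a given nonzero vector with probability $p^{-n}$. Hence $\E_0(p^{Y_j}-1)\le j$. Also $\E_0p^{-Y_j}\le C/(j+1)$ for $j<p^n$, by Lemma \ref{lem:decay}.

(i) Put $b=\lfloor t/2\rfloor$. By Markov's inequality, $ct\le p^{Y_b}\le Ct$ with probability at least $1/2$. This range contains boundedly many values of $Y_b$, so one of them, say $r$, has probability at least $c$. By Lemma \ref{lem:uniform}(i), the chain then stays at $r$ until time $t$ with probability at least $\exp(-Ctp^{-r})\ge c$.

(ii) Put $A=U_1\cdots U_s$ and $B=U_{s+1}\cdots U_t$. Then $Y_t=\corank B$ unless $\ker A\cap\im B\ne0$. By symmetry and Lemma \ref{lem:decay}, a given nonzero vector lies in $\im B$ with probability $O(1/t)$. So the exceptional event has probability at most $\E_0(p^{Y_s}-1)\cdot C/t\le Cs/t$. Since $B$ is independent of $Y_s$, the claim follows.
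\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\eta>0$ be a small constant to be chosen, and take $\eps_1\le\eta$. Put
\[
m=\min\big(\lceil\kappa(S)/2\rceil,\lfloor(\eta/\eps)^2\rfloor\big)\ge1.
\]
It suffices to bound the distance below by $c\eps\sqrt m$. Using every other dyadic interval that meets $S$, choose $t_1<\cdots<t_m$ in $S$ with $t_{i+1}\ge2t_i$. Put $b_i=\lfloor t_i/2\rfloor$, and let $r_i$ be given by Lemma \ref{lem:scales}(i) for $t_i$. Define
\[
\Xi=\sum_{i=1}^m\one_{Y_{t_i}>r_i},\qquad\bar\Xi=\E_0\Xi.
\]
By Lemma \ref{lem:scales}(ii), $\Var\Xi\le Cm$ under $\P_0$. So there is a constant $C_1\ge2$ for which the events
\[
\mathcal B_i=\{Y_{b_i}=Y_{t_i}=r_i\}\cap\{|\Xi-\bar\Xi|\le C_1\sqrt m-1\}
\]
satisfy $\P_0(\mathcal B_i)\ge2c_1/3$. These events involve at most $2m$ times, and under each $\P_j$ all factors are $\al$-balanced. Theorem \ref{thm:main} therefore gives $|\P_j(\mathcal B_i)-\P_0(\mathcal B_i)|\le C\eps\sqrt m\le C\eta$. Choose $\eta$ so that
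\begin{equation}\label{eq:Bi}
\P_j(\mathcal B_i)\ge c_1/3\qquad\text{for all }i,j.
\end{equation}

Our test function is $\psi(\Xi)$, where $\psi(y)$ is $\frac12+\frac{y-\bar\Xi}{2C_1\sqrt m}$ truncated to $[0,1]$. To compare $\E_j\psi(\Xi)$ with $\E_{j-1}\psi(\Xi)$, condition on $M_1,\ldots,M_{j-1}$. Let $G(x)$ be the conditional expectation of $\psi(\Xi)$ given also that $Y_j=x$. It is the same for both models, since all later factors are uniform. The uniform corank chain is stochastically monotone: one step from corank $x$ produces the rank of a uniform $(n-x)\times n$ matrix. Hence $G$ is nondecreasing, and Lemma \ref{lem:faster} shows that the conditional difference of the two expectations is nonnegative.

Now let $b_i<j\le t_i$, and suppose that $Y_{j-1}=r_i$. By Lemma \ref{lem:faster}, the conditional difference is at least $c\eps p^{-r_i}(G(r_i+1)-G(r_i))$. Couple monotonically the two continuations from $Y_j=r_i$ and $Y_j=r_i+1$. If the lower one lies in $\mathcal B_i$, then the upper one has a value of $\Xi$ larger by at least $1$. Since $\mathcal B_i$ forces $Y_j=r_i$, it follows that
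\[
G(r_i+1)-G(r_i)\ge\frac{\P_{j-1}(\mathcal B_i\mid M_1,\ldots,M_{j-1})}{2C_1\sqrt m}.
\]
The conditional probability on the right vanishes when $Y_{j-1}\ne r_i$. Taking expectations and using \eqref{eq:Bi} and $p^{r_i}\le Ct_i$, we obtain
\[
\E_j\psi(\Xi)-\E_{j-1}\psi(\Xi)\ge\frac{c\eps}{t_i\sqrt m}\qquad(b_i<j\le t_i).
\]
The intervals $(b_i,t_i]$ are disjoint, and the $i$-th contains at least $t_i/2$ integers. Summing over $j\le t_m$ gives $\E_{t_m}\psi(\Xi)-\E_0\psi(\Xi)\ge c\eps\sqrt m$. Since $0\le\psi\le1$, the theorem follows.
\end{proof}

\section{Thresholds and limit laws}\label{sec:cors}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
We have $\kappa(\{k\})=1$ and $\kappa(\{1,\ldots,k\})\asymp\log(2k)$. So in each case the stated condition says that
\begin{equation}\label{eq:cond}
ne^{-\al_nn}\sqrt{\min(\kappa(S_n),n)}\to0.
\end{equation}
Sufficiency follows from Theorem \ref{thm:main}, applied with $\min(\al_n,\al_0)$.

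Conversely, suppose the expression in \eqref{eq:cond} is bounded below along a subsequence. There $\al_n=O(\log n/n)$. Fix $p\mid a$, and let $\al_n'\ge\al_n$ be the smallest number with $ne^{-\al_n'n}\le\eps_1$. Then $\al_n'\le n^{-1/2}$ for large $n$, and the sign matrices with parameter $\al'_n$ are $\al_n$-balanced over $R$. In each case the set $S_n'=S_n\cap[1,2^{n/2}]$ has $\kappa(S_n')\asymp\min(\kappa(S_n),n)$. The corank modulo $p$ is a function of $L_j$, so Theorem \ref{thm:lower} bounds the distance away from zero along the subsequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
(i) Choose $a$ with prime divisors exactly $P$, such that for each $p\in P$ the $p$-part of $a$ exceeds the exponents of the Sylow $p$-subgroups of all the prescribed groups. The events in question then depend only on $(L_1,\ldots,L_k)$. By Theorem \ref{thm:main} we may take the entries uniform modulo $a$. For such entries the stated limits are \cite[Theorem 1.2]{NVP1} and \cite[Theorem 1.1]{HNVP}.

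(ii) The statistic depends only on $L_k$ with $a=p^d$. For Haar matrices over $\Z_p$ the statement is \cite[Theorem 1.2]{VP2}. Apply Theorem \ref{thm:main} with $S=\{k\}$.

(iii) Take $a=p$. Since $\{\tau_n\le k\}=\{L_k=0\}$, Theorem \ref{thm:main} with $S=\{k\}$ reduces the claim to uniform matrices. In the uniform model the holding time at rank $m$ is geometric with parameter $1-\prod_{i<m}(1-p^{i-n})$. This parameter is always at least $p^{m-1-n}$, and for fixed $m$ it is asymptotic to $p^{-n}(p^m-1)/(p-1)$. So the expected time spent at ranks above $m_0$ is $O(p^{n-m_0})$.

It remains to check that a fixed rank $m$ is visited with probability tending to one. From rank $m'>m$, one step leads to a rank below $m$ only if all $n$ new generators lie in one subspace of dimension $m-1$. This has probability $O(p^{(m'-m+1)(m-1-n)})=O_m(p^{-2n})$. Dividing by the jump probability and summing over $m'$ shows that $m$ is skipped with probability $O_m(np^{-n})$. Now let $n\to\infty$ and then $m_0\to\infty$.
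\end{proof}

\end{document}
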